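\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\Sfam}{\mathscr S}
\newcommand{\E}{\mathscr E}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\esssup}{ess\,sup}
\title[The $C_p$ theorem beyond Lebesgue spaces]{The $C_p$ theorem for modular, vector-valued and Lorentz inequalities}
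\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lerner and Ombrosi proved that the $C_p$ condition characterizes the Coifman--Fefferman inequality in $L^p(w)$. We characterize this inequality, by a test on single cubes, for every Musielak--Orlicz modular with indices in $(1,\infty)$. We deduce an extrapolation theorem for the $C_p$ classes, vector-valued inequalities in the optimal range, and the sharp tail condition for each Lorentz space $L^{p,s}(w)$. We also show that the two-weight analogue of Muckenhoupt's conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the uncentered maximal operator over cubes in $\R^n$. For a weight $w$ and a cube $Q$, put
\[
 G(w,Q)=\int_QM(w\one_Q).
\]
For $1<p<\infty$, the class $C_p$ consists of the weights satisfying
\begin{equation}\label{eq:Cp}
 G(w,Q)\leq K\int_{\R^n}(M\one_Q)^pw\qquad\text{for every cube }Q.
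\end{equation}
The least $K$ is denoted by $[w]_{C_p}$. The usual definition has $|Q|^{1-1/r}\|w\|_{L^r(Q)}$ on the left, for some $r>1$. It implies \eqref{eq:Cp} by H\"older's inequality and the maximal theorem, and Canto~\cite{Canto} proved the converse.

Coifman and Fefferman~\cite{CF} showed that $\|Tf\|_{L^p(w)}\leq C\|Mf\|_{L^p(w)}$ for singular integrals $T$ and $w\in A_\infty$. Muckenhoupt~\cite{Muckenhoupt} found that $C_p$ is necessary for the Hilbert transform $H$ and conjectured its sufficiency. Sawyer~\cite{Sawyer} proved that $C_{p+\varepsilon}$ suffices. The conjecture was recently settled by Lerner and Ombrosi~\cite{LO}, whose main theorem states that
\begin{equation}\label{eq:LO}
 \int(A_{\Sfam}f)^pw\leq C\int(Mf)^pw\qquad(w\in C_p,\ 1<p<\infty).
\end{equation}
Here $A_{\Sfam}f=\sum_{Q\in\Sfam}|f|_Q\one_Q$, where $h_Q$ is the average of $h$ over $Q$. The family $\Sfam$ lies in a dyadic grid and is $\eta$-sparse, that is, its cubes contain disjoint sets $E_Q\subset Q$ with $|E_Q|\geq\eta|Q|$.

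For $A_\infty$ weights, extrapolation turns one $L^p$ inequality into modular, Lorentz and vector-valued inequalities \cite{CMP,CGMP}; see \cite{AA} for recent quantitative Lorentz bounds. The $C_p$ theory has lacked this tool, as is pointed out in \cite{CLRT}. The tail in \eqref{eq:Cp} is tied to the power $t^p$, and by \cite{KM} there is no room to increase $p$. We show what replaces \eqref{eq:LO} in each of these three settings.

Let $1<p\leq p_1<\infty$. We call $\Phi:\R^n\times[0,\infty)\to[0,\infty)$ a \emph{growth function with exponents $p,p_1$} if each $\Phi_t=\Phi(\cdot,t)$ is locally integrable and
\begin{equation}\label{eq:growth}
 \lambda^p\Phi(x,t)\leq\Phi(x,\lambda t)\leq\lambda^{p_1}\Phi(x,t)\qquad(\lambda\geq1).
\end{equation}
No regularity in $x$ is assumed. Examples are $t^pw(x)$, $t^p\log(e+t)w(x)$ and $t^pw_0(x)+t^{p_1}w_1(x)$. Let $[\Phi]$ be the least $K$ such that
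\begin{equation}\label{eq:CPhi}
 G(\Phi_t,Q)\leq K\,\T(Q,t),\qquad
 \T(Q,t)=\int_{\R^n}\Phi\bigl(x,tM\one_Q(x)\bigr)\,dx,
\end{equation}
for all cubes $Q$ and all $t>0$. The tails $\T(Q,t)$ are either all finite or all infinite, and in the second case we put $[\Phi]=0$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a growth function with $[\Phi]<\infty$, and let $\Sfam$ be an $\eta$-sparse family in a dyadic grid. Then, for every measurable $f$,
\[
 \int_{\R^n}\Phi(x,A_{\Sfam}f)\,dx
 \leq\int_{\R^n}\Phi\bigl(x,C(1+[\Phi])Mf\bigr)\,dx,
\]
where $C$ depends only on $n,p,p_1,\eta$.
\end{theorem}

The case $\Phi(x,t)=t^pw(x)$ is \eqref{eq:LO}. Already for $t^p\log(e+t)w(x)$, condition \eqref{eq:CPhi} defines a class of weights strictly between $\bigcup_{\varepsilon>0}C_{p+\varepsilon}$ and $C_p$; see Remark~\ref{rem:log}. The condition is always necessary.

\begin{corollary}\label{cor:riesz}
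Let $\Phi$ be a growth function, and let $R_1,\dots,R_n$ be the Riesz transforms. There is $N\geq1$ such that
\begin{equation}\label{eq:riesz}
 \int\Phi(x,|R_jf|)\,dx\leq\int\Phi(x,NMf)\,dx\qquad(j=1,\dots,n)
\end{equation}
for all bounded compactly supported $f$ if and only if $[\Phi]<\infty$. The least such $N$ is comparable to $1+[\Phi]$. If $[\Phi]<\infty$, an inequality of the form \eqref{eq:riesz} also holds for the maximal truncation of every Calder\'on--Zygmund operator with Dini kernel.
\end{corollary}

Theorem~\ref{thm:main} leads to an extrapolation theorem. It is new even for $\Phi=t^pw$, where it passes from $C_q$ to $C_p$.

\begin{theorem}\label{thm:extra}
Let $\Phi$ be a growth function with exponents $p,p_1$, finite tails and $[\Phi]<\infty$, and let $1<q<p$. There is $B=B(n,p,p_1,q,[\Phi])$ with the following property. Suppose that $F,F_0\geq0$ are measurable, $N>0$, and
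\[
 \|F\|_{L^q(W)}\leq N\|F_0\|_{L^q(W)}
\]
for all weights $W$ with finite $C_q$ tails and $[W]_{C_q}\leq B$. Then
\[
 \int\Phi(x,F)\,dx\leq\int\Phi(x,4NF_0)\,dx.
\]
\end{theorem}

In particular, \eqref{eq:LO} improves under its original hypothesis.

\begin{corollary}\label{cor:vector}
Let $1<q\leq p<\infty$ and $w\in C_p$. For any $\eta$-sparse dyadic families $\Sfam_j$,
\[
 \Bigl\|\Bigl(\sum_j(A_{\Sfam_j}f_j)^q\Bigr)^{1/q}\Bigr\|_{L^p(w)}
 \leq C\Bigl\|\Bigl(\sum_j(Mf_j)^q\Bigr)^{1/q}\Bigr\|_{L^p(w)}.
\]
If $q<p$, the corresponding modular inequality holds for every growth function with exponents $p,p_1$ and $[\Phi]<\infty$. For each $q\in(p,\infty)$, the displayed inequality fails for some $w\in C_p(\R)$, even with $|Hf_j|$ in place of $A_{\Sfam_j}f_j$.
\end{corollary}

The vector-valued estimates of \cite{CLPR} assume $C_{p+\varepsilon}$ and have a different function, $M(\|(f_j)\|_{\ell^q})$, on the right.

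We turn to Lorentz spaces. Let $\beta:(0,1]\to(0,1]$ be nondecreasing, with $\beta(u)\leq C\beta(u/2)$. We write $w\in C_{p,\beta}$ if
\[
 G(w,Q)\leq K\int(M\one_Q)^p\beta(M\one_Q)\,w\qquad\text{for every cube }Q.
\]
Classes of this kind were introduced by Lerner~\cite{LernerFS}, who used $\int_0^1\beta(u)\,du/u<\infty$ as a sufficient condition for the Fefferman--Stein inequality in $L^p(w)$.

\begin{theorem}\label{thm:lorentz}
Let $1<p<\infty$ and $0<s\leq\infty$. Put $\gamma=s/|s-p|$, with $\gamma=\infty$ for $s=p$ and $\gamma=1$ for $s=\infty$.
\begin{enumerate}
\item[(a)] If $\beta\in L^\gamma((0,1),du/u)$ and $w\in C_{p,\beta}$, then, for all $\eta$-sparse dyadic families $\Sfam$,
\[
 \|A_{\Sfam}f\|_{L^{p,s}(w)}\leq C\|Mf\|_{L^{p,s}(w)}.
\]
\item[(b)] If $\beta\notin L^\gamma((0,1),du/u)$, then there is $w\in C_{p,\beta}(\R)$ for which the inequality $\|Hf\|_{L^{p,s}(w)}\leq C\|Mf\|_{L^{p,s}(w)}$ fails.
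\end{enumerate}
\end{theorem}

Thus $C_p$ is sufficient in $L^{p,s}(w)$ only for $s=p$. For $s\ne p$, the factor $\beta(u)=\log^{-a}(e/u)$ suffices exactly when $a>|1-p/s|$.

It is natural to ask whether single cubes also suffice when the two sides carry different weights. Proposition~\ref{prop:two} shows that they do not.

\subsection{Idea of the proof}

Four ideas are taken from \cite{LO}. We separate rapid from slow growth of the maximal averages, and small from large tails. We keep one ordinary average of $f$ in each term. We count the drops of the weight by entropy. No result of \cite{LO} is assumed.

\medskip
\noindent\emph{Tails at a variable height.}
For a general $\Phi$, whether a tail is small depends on the height $t$. We attach to each cube a height $t_Q$ that controls both the averages of $f$ and the partial sum of the sparse operator over larger cubes. The discrete tail obeys an exact recursion when the product $t|Q|$ is held fixed. Since $t_Q|Q|$ decreases along each branch, \eqref{eq:growth} lets us compare tails taken at different heights.

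\medskip
\noindent\emph{Tripled cubes.}
We build the discrete tail from the triples of the ancestors of $Q$. It is then comparable to the full tail for every cube. This removes the need for the faithful intervals and the absorption between grids used in \cite{LO}.

\medskip
\noindent\emph{Two iterations.}
Theorems~\ref{thm:extra} and~\ref{thm:lorentz} use Rubio de Francia's iteration algorithm. In the first we iterate a maximal operator made from the functions $M\one_Q$. In the second we iterate in the height variable and produce an Orlicz function adapted to $w$ and to the Lorentz norm.

\medskip
\noindent\emph{Organization of the paper.}
After the preliminaries of Section~\ref{sec:prelim}, we define the heights in Section~\ref{sec:heights}. Small and large tails are treated in Sections~\ref{sec:small} and~\ref{sec:large}. Sections~\ref{sec:extra} and~\ref{sec:lorentz} deal with extrapolation and Lorentz spaces, and Section~\ref{sec:remarks} contains further remarks. All counterexamples are in Appendix~\ref{app:holes}.

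\section{Preliminary facts}\label{sec:prelim}

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length, and $\lambda Q$ is the concentric dilate. Distances are taken in the maximum norm. We write $h(E)=\int_Eh$, and we abbreviate $\int\Phi(x,g(x))\,dx$ to $\int\Phi(g)$. By \eqref{eq:growth}, the function $\Phi(x,\cdot)$ is continuous and $\Phi(x,t)/t$ is nondecreasing. The value at $t=\infty$ is understood as a limit. In Sections~\ref{sec:prelim}--\ref{sec:large}, implicit constants depend only on $n,p,p_1,\eta$ unless indicated otherwise.

A dyadic grid $\D$ is a dyadic lattice as in \cite{LN}; in particular, finitely many of its cubes always have a common ancestor. The parent of $Q$ is $\widehat Q$ and its $k$th ancestor is $Q^{(k)}$. By the Three Lattice Theorem \cite[Theorem~3.1]{LN}, the family $\{3Q:Q\in\D\}$ is a union of $3^n$ dyadic grids.

Let $M_Q$ be the dyadic maximal operator relative to $Q$. We use Stein's estimate \cite{Stein} in the standard form
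\begin{equation}\label{eq:stein}
 G(h,Q)\approx\int_QM_Qh\approx\int_Qh\log(e+h/h_Q)\qquad(0\leq h\in L^1(Q)).
\end{equation}

We have $M\one_Q(x)\approx(1+\dist(x,Q)/\ell(Q))^{-n}$, and hence $\T(9Q,t)\lesssim\T(Q,t)$. For $Q\in\D$ define
\[
 J(Q,t)=\sum_{k\geq0}\Phi_{2^{-kn}t}(3Q^{(k)}).
\]
If $k(x)$ is the first $k$ with $x\in3Q^{(k)}$, then $M\one_Q(x)\approx2^{-k(x)n}$. Summing a geometric series with the help of \eqref{eq:growth} gives
\begin{equation}\label{eq:JT}
 J(Q,t)\approx\T(Q,t).
\end{equation}
The definition and \eqref{eq:growth} also give
\begin{equation}\label{eq:rec}
 J(Q,t)=\Phi_t(3Q)+J(\widehat Q,2^{-n}t),\qquad
 J(Q,\lambda t)\leq\lambda^pJ(Q,t)\quad(0<\lambda\leq1).
\end{equation}

By monotone convergence, in proving Theorem~\ref{thm:main} we may assume that $\Sfam\subset\D$ is finite and nonempty, and that $f\geq0$ is bounded, compactly supported and not zero a.e. We may also assume $\int\Phi(Mf)<\infty$. For $Q\in\D$ put
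\[
 \omega_Q=\sup\{f_L:L\text{ is a cube containing }3Q\}>0.
\]
Then
\begin{equation}\label{eq:omega}
 \omega_Q\leq Mf\ \text{ on }3Q,\qquad
 \omega_QM\one_Q\lesssim Mf,\qquad
 \omega_{\widehat Q}\leq\omega_Q\leq2^n\omega_{\widehat Q}.
\end{equation}
The second estimate follows from $Mf\gtrsim f_LM\one_L$, and it shows that all tails are finite. For the last one, note that if $L\supseteq3Q$, then $L\cup3\widehat Q$ lies in a cube of side $\ell(L)+3\ell(Q)\leq2\ell(L)$. We also have
\begin{equation}\label{eq:neighbor}
 f_R\leq9^n\omega_Q\qquad\text{if }\ell(R)\geq\ell(Q)\text{ and }3R\cap3Q\ne\emptyset,
\end{equation}
because in this case $3Q\subset9R$.

\begin{lemma}\label{lem:rapid}
If $\E\subset\D$ is finite and $\omega_Q>2^{n/2}\omega_{\widehat Q}$ for all $Q\in\E$, then
\[
 \sum_{Q\in\E}\Phi_{\omega_Q}(3Q)\lesssim\int\Phi(Mf).
\]
\end{lemma}

\begin{proof}
Fix $x$. Suppose that $Q,R\in\E$, $x\in3Q\cap3R$ and $\ell(R)\leq\ell(Q)/8$. If $L\supseteq3Q$, then $L\cup3\widehat R$ lies in a cube of side $\ell(L)+6\ell(R)\leq\frac54\ell(L)$. Hence
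\[
 \omega_Q\leq(5/4)^n\omega_{\widehat R}\leq(5/4)^n2^{-n/2}\omega_R\leq\tfrac9{10}\omega_R.
\]
Each generation has at most $3^n$ cubes with $x\in3Q$. The cubes of $\E$ with $x\in3Q$ therefore split into $3^{n+1}$ sequences, along each of which $\omega_Q$ increases geometrically and stays below $Mf(x)$. By \eqref{eq:growth},
\[
 \sum_{Q\in\E}\Phi(x,\omega_Q)\one_{3Q}(x)\lesssim\Phi(x,Mf(x)).
\]
It remains to integrate.
\end{proof}

\section{Sparse operators and variable heights}\label{sec:heights}

Put $\chi_R(x)=(1-\dist(x,R)/\ell(R))_+$, so that $\one_R\leq\chi_R\leq\one_{3R}$. Define
\[
 Z=\sum_{R\in\Sfam}f_R\chi_R,\qquad
 Z_Q=\sum_{\substack{R\in\Sfam\\ \ell(R)\geq\ell(Q)}}f_R\chi_R,\qquad
 U=Z+Mf.
\]
Then $A_{\Sfam}f\leq U$. Since $\Sfam$ is finite, $U$ is at most a multiple of $Mf$, so $\int\Phi(U)<\infty$. All our estimates will be in terms of
\begin{equation}\label{eq:I}
 \I=\int\frac{Mf}{U}\,\Phi(x,U)\,dx\geq\int\Phi(Mf).
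\end{equation}

\begin{lemma}\label{lem:heights}
There are numbers $t_Q$, $Q\in\D$, with the following properties.
\begin{enumerate}
\item[(i)] On $3Q$ we have $\omega_Q\leq t_Q\leq U$ and $Z_Q\lesssim t_Q$.
\item[(ii)] $t_{\widehat Q}\leq t_Q\leq2^nt_{\widehat Q}$.
\item[(iii)] If $t_Q>2^{n/2}t_{\widehat Q}$, then $t_Q=\omega_Q>2^{n/2}\omega_{\widehat Q}$.
\item[(iv)] If $Q$ is larger than every cube of $\Sfam$, then $t_Q=\omega_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_Q=\inf_{3Q}Z_Q$. In each generation with $\ell(R)\geq\ell(Q)$, boundedly many cubes $3R$ meet $3Q$. The function $\chi_R$ has Lipschitz constant $1/\ell(R)$. Thus \eqref{eq:neighbor} shows that
\[
 Z_Q\leq z_Q+C\omega_Q\quad\text{and}\quad0\leq Z_Q-Z_{\widehat Q}\leq C\omega_Q\qquad\text{on }3Q.
\]
Apply the first inequality to $\widehat Q$, and use $3Q\subset3\widehat Q$ and \eqref{eq:omega}. This gives
\[
 z_{\widehat Q}\leq z_Q\leq z_{\widehat Q}+C_1\omega_{\widehat Q},\qquad C_1=C_1(n).
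\]
Choose $0<\delta\leq1$ with $1+C_1\delta\leq2^{n/2}$, and put $t_Q=\max(\omega_Q,\delta z_Q)$. Then $\delta z_Q\leq2^{n/2}t_{\widehat Q}$. Together with \eqref{eq:omega}, these inequalities give (i)--(iii). In the situation of (iv), $Z_Q=0$.
\end{proof}

Call $Q$ \emph{rapid} if $t_Q>2^{n/2}t_{\widehat Q}$, and \emph{slow} otherwise. Put
\[
 e_Q=\frac{f_Q}{t_Q}\,\Phi_{t_Q}(3Q).
\]
Since $f_Q\leq3^n\omega_Q$, Lemmas~\ref{lem:rapid} and~\ref{lem:heights} give, for every finite family of rapid cubes,
\begin{equation}\label{eq:rapid}
 \sum_{Q\text{ rapid}}e_Q\lesssim\I.
\end{equation}

The next lemma is a summation by parts of a kind familiar from the theory of positive dyadic operators.

\begin{lemma}\label{lem:parts}
We have $\int\Phi(Z)\lesssim\sum_{Q\in\Sfam}e_Q$.
\end{lemma}

\begin{proof}
Fix $x$ with $Z(x)>0$. The cubes $Q\in\Sfam$ with $Z_Q(x)<Z(x)/2$ contribute less than $Z(x)/2$ to $Z(x)$, as one sees by considering the smallest of them. Each remaining cube with $\chi_Q(x)>0$ has $x\in3Q$, and so $t_Q\gtrsim Z(x)$. For such a cube, $\Phi(x,Z(x))/Z(x)\lesssim\Phi(x,t_Q)/t_Q$. Consequently
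\[
 \Phi(x,Z(x))\lesssim\sum_{Q\in\Sfam}f_Q\one_{3Q}(x)\frac{\Phi(x,t_Q)}{t_Q},
\]
and we integrate.
\end{proof}

\section{Entropy and small tails}\label{sec:small}

Fix the constants
\[
 \theta=2^{-n(p-1)/2},\qquad\kappa=\frac2{1-\theta}.
\]
We say that $Q$ has a \emph{small tail} if $J(Q,t_Q)\leq\kappa\Phi_{t_Q}(3Q)$, and a \emph{large tail} otherwise. A \emph{boundary cube} is a cube with a small tail that has a child with a large tail.

The parent and the child are tested at different heights. Nevertheless, passing to the child forces a drop in one fixed weight.

\begin{lemma}\label{lem:drop}
If $P$ has a small tail and its child $P'$ has a large tail, then
\[
 (\Phi_{t_P})_{3P'}\leq\theta\,(\Phi_{t_P})_{3P}.
\]
\end{lemma}

\begin{proof}
Write $t=t_P$ and $t_{P'}=\lambda t$, where $1\leq\lambda\leq2^n$. By \eqref{eq:growth} and \eqref{eq:rec},
\[
 (\kappa-1)\lambda^p\Phi_t(3P')\leq(\kappa-1)\Phi_{\lambda t}(3P')
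 \leq J(P,2^{-n}\lambda t)\leq2^{-np}\lambda^p\kappa\,\Phi_t(3P).
\]
The factor $\lambda^p$ cancels. Now pass to averages, using $2^{-n(p-1)}=\theta^2$ and $\kappa/(\kappa-1)=2/(1+\theta)\leq1/\theta$.
\end{proof}

The following lemma adapts the entropy estimate of \cite[Section~5]{LO} to tripled cubes.

\begin{lemma}\label{lem:entropy}
Let $0<\tau<1$, let $L$ be any cube, and let $0\leq h\in L^1(L)$. Let $\E\subset\D$ be a finite family such that each $P\in\E$ satisfies $3P\subset L$ and has a child $P'$ with $h_{3P'}\leq\tau h_{3P}$. Then
\[
 \sum_{P\in\E}h(3P)\leq C_{n,\tau}G(h,L).
\]
\end{lemma}

\begin{proof}
We may assume that $G(h,L)<\infty$ and, by the Three Lattice Theorem, that all cubes $3P$ lie in one grid $\D'$. Choose $m=m(n,\tau)$ so that the $m$th generation descendants of $3P$ contained in $3P'$ cover at least the fraction $\sqrt\tau$ of $3P'$. One of these descendants, say $R$, then satisfies $h_R\leq\sqrt\tau\,h_{3P}$.

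For $Q\in\D'$ inside $L$, put $\Ent(Q)=\int_Qh\log(h/h_Q)$, with value $0$ if $h(Q)=0$. This is nonnegative by Jensen's inequality. The function $\xi(u)=u\log u-u+1$ is nonnegative, and it decreases on $[0,1]$. Summing over the $m$th generation descendants $R$ of $Q$, we have
\[
 \Delta_Q:=\Ent(Q)-\sum_R\Ent(R)=h_Q\sum_R|R|\,\xi(h_R/h_Q)\geq0.
\]
Hence $\Delta_{3P}\geq2^{-mn}\xi(\sqrt\tau)\,h(3P)$ for $P\in\E$.

Let $Q_0$ be maximal among the cubes $3P$, and let $a_k$ be the sum of $\Ent$ over the $k$th generation below $Q_0$. The identity above, with $m=1$, shows that $a_k$ is nonincreasing. Therefore
\[
 \sum_{Q\in\D',\,Q\subseteq Q_0}\Delta_Q=\sum_{k\geq0}(a_k-a_{k+m})\leq m\Ent(Q_0)\lesssim m\,G(h,Q_0)
\]
by \eqref{eq:stein}. The cubes $Q_0$ are disjoint and lie in $L$, so $\sum_{Q_0}G(h,Q_0)\leq G(h,L)$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\E$ be a finite family of cubes with small tails. Suppose that either $\E\subset\Sfam$ or $\E$ consists of boundary cubes. Then
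\[
 \sum_{Q\in\E}e_Q\lesssim[\Phi]\,\I.
\]
\end{proposition}

\begin{proof}
Define $\rho>1$ by $\rho^{p_1}=\theta^{-1/2}$. For $i,j\in\mathbb Z$, let
\[
 \E_{ij}=\{Q\in\E:2^i\leq\omega_Q<2^{i+1},\ \rho^j\leq t_Q<\rho^{j+1}\}.
\]
Fix $i,j$ and put $h=\Phi_{\rho^j}$. For $Q\in\E_{ij}$ we have $h\leq\Phi_{t_Q}\leq\theta^{-1/2}h$. It follows that
\begin{equation}\label{eq:class}
 e_Q\lesssim2^i\rho^{-j}h(3Q),\qquad J(Q,\rho^j)\lesssim h(3Q).
\end{equation}

We claim that, for every cube $L$,
\begin{equation}\label{eq:pack}
 \sum_{Q\in\E_{ij},\,3Q\subset L}h(3Q)\lesssim G(h,L).
\end{equation}
If $\E\subset\Sfam$, this follows from $h(3Q)\leq3^n\eta^{-1}\int_{E_Q}M(h\one_L)$. If $\E$ consists of boundary cubes, Lemma~\ref{lem:drop} gives $h_{3Q'}\leq\theta^{1/2}h_{3Q}$ for some child $Q'$ of each $Q\in\E_{ij}$. Then Lemma~\ref{lem:entropy} applies.

By Vitali's selection, there are cubes $V\in\E_{ij}$ with disjoint triples such that each $3Q$, $Q\in\E_{ij}$, lies in some $9V$. We use \eqref{eq:pack}, \eqref{eq:CPhi}, \eqref{eq:JT} and \eqref{eq:class} in turn:
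\[
 \sum_{Q\in\E_{ij}}h(3Q)\lesssim\sum_VG(h,9V)\lesssim[\Phi]\sum_VJ(V,\rho^j)
 \lesssim[\Phi]\sum_Vh(3V).
\]
On $3V$ we have $Mf\geq2^i$ and $U\geq\rho^j$. Therefore
\[
 \sum_{Q\in\E}e_Q\lesssim[\Phi]\int\sum_{2^i\leq Mf(x)}2^i\sum_{\rho^j\leq U(x)}\frac{\Phi(x,\rho^j)}{\rho^j}\,dx.
\]
The sum in $i$ is at most $2Mf$. By \eqref{eq:growth} and $p>1$, the sum in $j$ is at most $C\Phi(x,U)/U$.
\end{proof}

\section{Absorption and completion of the proof}\label{sec:large}

Choose $L\in\D$ strictly containing every cube of $\Sfam$. Let $\mathscr Q$ be the finite family of cubes of $\D$ that are strictly contained in $L$ and are at least as large as the smallest cube of $\Sfam$. Let $\mathscr N$ be the family of cubes of $\mathscr Q$ with large tails, and $\mathscr B$ the family of boundary cubes of $\mathscr Q$. Put
\[
 \mathcal A=\sum_{R\in\mathscr N,\ R\text{ slow}}\frac{f_R}{t_R}J(R,t_R)<\infty.
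\]
By the definition of a large tail and \eqref{eq:rapid},
\begin{equation}\label{eq:N}
 \sum_{P\in\mathscr N}e_P\leq\frac{\mathcal A}\kappa+C\I.
\end{equation}

\begin{proposition}\label{prop:large}
We have $\mathcal A\lesssim(1+[\Phi])\,\I$.
\end{proposition}

\begin{proof}
Put $m_Q=t_Q|Q|$. Then $m_Q\leq m_{\widehat Q}$ always, and $m_Q\leq2^{-n/2}m_{\widehat Q}$ when $Q$ is slow. Fix $P\in\D$ and $y\in P$, and list the slow cubes $R$ with $y\in R\subseteq P$ from the largest down, starting with index $k=0$. The $k$th of them satisfies $(m_R/m_P)^{p-1}\leq\theta^k$. Since $f_R/t_R=m_R^{-1}\int_Rf$, we obtain
\begin{equation}\label{eq:slow}
 \sum_{\substack{R\subseteq P\\R\text{ slow}}}\frac{f_R}{t_R}\Bigl(\frac{m_R}{m_P}\Bigr)^p
 =\frac1{m_P}\int_Pf(y)\sum_{\substack{y\in R\subseteq P\\R\text{ slow}}}\Bigl(\frac{m_R}{m_P}\Bigr)^{p-1}dy
 \leq\frac\kappa2\,\frac{f_P}{t_P}.
\end{equation}

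For $R\in\mathscr N$, let $R^*$ be its smallest ancestor outside $\mathscr N$. Then $R^*\in\mathscr B$ or $R^*=L$. Iterate the recursion in \eqref{eq:rec} from $R$ up to $R^*$. The height that appears at an ancestor $P$ is $m_R/|P|=(m_R/m_P)t_P\leq t_P$. Thus \eqref{eq:growth} gives
\[
 J(R,t_R)\leq\sum_{R\subseteq P\subsetneq R^*}\Bigl(\frac{m_R}{m_P}\Bigr)^p\Phi_{t_P}(3P)
 +\Bigl(\frac{m_R}{m_{R^*}}\Bigr)^pJ(R^*,t_{R^*}).
\]
All cubes $P$ in this sum belong to $\mathscr N$. Multiply by $f_R/t_R$, sum over the slow cubes $R\in\mathscr N$, and use \eqref{eq:slow}. Since the cubes of $\mathscr B$ have small tails,
\[
 \mathcal A\leq\frac\kappa2\Bigl(\sum_{P\in\mathscr N}e_P+\kappa\sum_{P\in\mathscr B}e_P+\frac{f_L}{t_L}J(L,t_L)\Bigr).
\]
The sum over $\mathscr B$ is at most $C[\Phi]\I$ by Proposition~\ref{prop:small}. We have $t_L=\omega_L$, so \eqref{eq:JT} and \eqref{eq:omega} bound the last term by $C\int\Phi(Mf)\leq C\I$. Inserting \eqref{eq:N}, we get
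\[
 \mathcal A\leq\tfrac12\mathcal A+C(1+[\Phi])\I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each cube of $\Sfam$ either has a small tail or belongs to $\mathscr N$. Propositions~\ref{prop:small} and~\ref{prop:large}, together with \eqref{eq:N}, give $\sum_{Q\in\Sfam}e_Q\lesssim(1+[\Phi])\I$. Also $\Phi(x,U)\lesssim\Phi(x,Z)+\Phi(x,Mf)$. By Lemma~\ref{lem:parts} and \eqref{eq:I}, there is $N=C(1+[\Phi])$ such that
\[
 \int\Phi(U)\leq\frac N2\,\I.
\]
Considering the cases $NMf\leq U$ and $NMf>U$ separately, we find
\[
 \frac{NMf}U\,\Phi(x,U)\leq\Phi(x,U)+\Phi(x,NMf).
\]
Since $\int\Phi(U)$ is finite, it follows that $\int\Phi(U)\leq\int\Phi(NMf)$. Finally, $A_{\Sfam}f\leq U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
By \cite[Theorem~2.2]{LernerWeak}, the maximal truncation of a Calder\'on--Zygmund operator with Dini kernel satisfies
\[
 T^\star f\leq C_T\sum_{i=1}^{3^n}A_{\Sfam_i}f\quad\text{a.e.},
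\]
where the $\Sfam_i$ are $\eta_n$-sparse dyadic families. Hence $\Phi(x,T^\star f)\leq\sum_i\Phi(x,3^nC_TA_{\Sfam_i}f)$. Theorem~\ref{thm:main} and the inequality $3^n\Phi(x,t)\leq\Phi(x,3^nt)$ prove sufficiency, with $N\lesssim1+[\Phi]$ for the Riesz transforms.

Conversely, assume \eqref{eq:riesz}, and suppose that the tails are finite. Fix $Q$, $t$ and $k>0$. Put $h=\min(\Phi_t,k)\one_Q$ and $f=N^{-1}t\operatorname{sign}(R_jh)\one_{3Q}$. For every $u\geq0$ we have
\begin{equation}\label{eq:young}
 (u/t)\,\Phi(x,t)\leq\Phi(x,t)+\Phi(x,u).
\end{equation}
Therefore
\[
 \int_{3Q}|R_jh|=\frac Nt\Bigl|\int hR_jf\Bigr|
 \leq N\Bigl(\Phi_t(Q)+\int\Phi(|R_jf|)\Bigr)\lesssim N\,\T(Q,t).
\]
By \cite[Lemma~2.4]{LernerWeak} and \eqref{eq:stein}, every bounded $h\geq0$ supported in $Q$ satisfies
\[
 G(h,Q)\lesssim h(Q)+\sum_j\int_{3Q}|R_jh|.
\]
Letting $k\to\infty$ gives $[\Phi]\lesssim N$.
\end{proof}

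\section{Extrapolation}\label{sec:extra}

Let $\Phi$ and $q$ be as in Theorem~\ref{thm:extra}. Constants in this section may depend on $n,p,p_1,q,[\Phi]$. We may assume that the tails are nonzero. Put $\varphi(x,t)=t^{-q}\Phi(x,t)$, with $\varphi(x,0)=0$. Since $q<p$, this function is nondecreasing in $t$, and
\[
 \lambda\longmapsto\lambda^{-q}\T(Q,\lambda)=\int(M\one_Q)^q\varphi(x,\lambda M\one_Q)\,dx
\]
increases continuously from $0$ to $\infty$. For $g\geq0$, define $\lambda_Q\in[0,\infty]$ and $\mathcal Mg$ by
\[
 \lambda_Q^{-q}\T(Q,\lambda_Q)=G(\varphi(\cdot,g),Q),\qquad
 \mathcal Mg=\sup_Q\lambda_QM\one_Q.
\]
The definition is made so that, for every cube $Q$,
\begin{equation}\label{eq:major}
 G(\varphi(\cdot,g),Q)\leq\int(M\one_Q)^q\varphi(x,\mathcal Mg)\,dx.
\end{equation}

\begin{lemma}\label{lem:max}
There is $B_0\geq1$ such that $\int\Phi(\mathcal Mg)\leq B_0\int\Phi(g)$ for all $g\geq0$.
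\end{lemma}

\begin{proof}
Assume that $\int\Phi(g)<\infty$. Then $h=\varphi(\cdot,g)\leq\Phi(\cdot,g)+\Phi_1$ is locally integrable. Fix $Q$ and $t>0$. Starting from $Q$, select inside each chosen cube the maximal dyadic subcubes on which the average of $h$ is more than doubled. This gives a $\frac12$-sparse family $\Sfam$ with $M_Qh\leq2\sum_{R\in\Sfam}h_R\one_R$. Put $b=\sum_{R\in\Sfam}\one_R$, so that $b\geq1$ on $Q$. By \eqref{eq:stein} and by Theorem~\ref{thm:main} applied to $t\one_Q$,
\[
 G(h,Q)\lesssim\int_Qhb,\qquad\int\Phi(tb)\lesssim\T(Q,t).
\]

Let $0<c<1$. At points of $Q$ where $g>ctb$,
\[
 t^qhb\leq c^{-1}(t/g)^{q-1}\Phi(x,g).
\]
At the other points of $Q$,
\[
 t^qhb\leq c^{-q}b^{1-q}\Phi(x,ctb)\leq c^{p-q}\Phi(x,tb).
\]
Fixing $c$ small enough, we obtain
\[
 t^qG(h,Q)\leq C\int_{Q\cap\{g>ct\}}(t/g)^{q-1}\Phi(x,g)\,dx+\tfrac12\T(Q,t).
\]
In particular, $\lambda_Q<\infty$. If $t\leq\lambda_Q$, then $\T(Q,t)\leq t^qG(h,Q)$, and so
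\begin{equation}\label{eq:local}
 \T(Q,t)\lesssim\int_{Q\cap\{g>ct\}}(t/g)^{q-1}\Phi(x,g)\,dx.
\end{equation}

The functions $M\one_Q$ are lower semicontinuous, so the supremum defining $\mathcal Mg$ can be taken over countably many cubes. By monotone convergence it suffices to treat finitely many. Among those with $2^k\leq\lambda_Q<2^{k+1}$, choose a disjoint family $\mathscr V_k$ whose triples contain each of them. Since $M\one_{3V}\lesssim M\one_V$, estimate \eqref{eq:local} gives
\[
 \int\Phi(\mathcal Mg)\lesssim\sum_k\sum_{V\in\mathscr V_k}\T(V,2^k)
 \lesssim\int\Phi(x,g)\sum_{2^k<g/c}(2^k/g)^{q-1}\,dx\lesssim\int\Phi(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Take $B=2B_0$. Truncating $F$, we may assume that $\int\Phi(F)<\infty$. Put $g_0=F$, $g_{k+1}=\mathcal Mg_k$, and
\[
 W=\sum_{k\geq0}B^{-k}\varphi(\cdot,g_k).
\]
Let $u\geq0$ be measurable and let $\varepsilon>0$. Comparing $u$ with $\varepsilon g_k$ shows that
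\[
 u^q\varphi(x,g_k)\leq\varepsilon^q\bigl(\Phi(x,g_k)+\Phi(x,u/\varepsilon)\bigr).
\]
Hence Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:W}
 \int u^qW\leq2\varepsilon^q\Bigl(\int\Phi(F)+\int\Phi(u/\varepsilon)\Bigr).
\end{equation}
Taking $u=M\one_Q$ shows that $W$ is a weight with finite $C_q$ tails. By \eqref{eq:major} and the subadditivity of $G(\cdot,Q)$, we have $[W]_{C_q}\leq B$.

Now $W\geq\varphi(\cdot,F)$, so the hypothesis gives
\[
 \int\Phi(F)\leq\int F^qW\leq N^q\int F_0^qW.
\]
Apply \eqref{eq:W} with $u=F_0$ and $\varepsilon=1/(4N)$, and absorb the term containing $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vector}]
Let $F$ and $F_0$ be the two $\ell^q$ sums. Apply Theorem~\ref{thm:main} with $t^qW(x)$ and sum in $j$. This gives
\[
 \|F\|_{L^q(W)}\leq C(1+[W]_{C_q})\|F_0\|_{L^q(W)},
\]
which is the case $q=p$. For $q<p$, use Theorem~\ref{thm:extra}; if the tails are infinite there is nothing to prove. The counterexample for $q>p$ is given in Section~\ref{app:vector}.
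\end{proof}

\section{Lorentz spaces}\label{sec:lorentz}

For $g\geq0$ and $j\in\mathbb Z$, put $D_j(g)=2^{jp}w(\{g>2^j\})$. With $\sigma=s/p$,
\begin{equation}\label{eq:D}
 \|g\|_{L^{p,s}(w)}^p\approx\|D(g)\|_{\ell^\sigma}.
\end{equation}
Write $\beta_k=\beta(2^{-k})$ for $k\geq0$. By monotonicity, $\beta\in L^\gamma(du/u)$ if and only if $(\beta_k)\in\ell^\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}(a)]
The case $s=p$ is contained in Theorem~\ref{thm:main}, so let $\gamma<\infty$. Constants may depend on $n,p,s,\eta,\beta$ and on the $C_{p,\beta}$ constant of $w$. Put $\varepsilon=(p-1)/2$, and define summable sequences on $\mathbb Z$ by $b_k=\beta_{|k|}^\gamma$ and $d_k=2^{-\varepsilon\gamma|k|}$. Given a sequence $a\geq0$ with $\|a\|_1=1$, let
\[
 A=\sum_{m\geq0}(2\|b\|_1)^{-m}\,b^{*m}*d*a.
\]
Then $A>0$, and
\[
 A\geq a,\qquad\|A\|_1\lesssim1,\qquad A_{j\pm1}\leq2^{\varepsilon\gamma}A_j,\qquad b*A\leq2\|b\|_1A.
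\]
Let $c_j$ be either $A_j^{1/\gamma}$ or $A_j^{-1/\gamma}$. Since $b$ is even, both choices satisfy
\[
 2^{-\varepsilon}\leq c_{j+1}/c_j\leq2^\varepsilon,\qquad\beta_kc_j\lesssim c_{j-k}\quad(k\geq0).
\]
Define $c(t)$ by $c(2^j)=c_j$, with $\log c$ affine in $\log t$ between consecutive powers of two. Then $\Phi(x,t)=t^pc(t)w(x)$ is a growth function with exponents $p-\varepsilon>1$ and $p+\varepsilon$. Moreover, $\beta(u)c(t)\lesssim c(ut)$ for $0<u\leq1$. Thus $w\in C_{p,\beta}$ implies $[\Phi]\lesssim1$, uniformly in $a$. As $\int\Phi(g)\approx\sum_jc_jD_j(g)$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:c}
 \sum_jc_jD_j(A_{\Sfam}f)\lesssim\sum_jc_jD_j(Mf).
\end{equation}

\medskip
\noindent\emph{The case $s>p$.}
Here $\gamma$ is the exponent conjugate to $\sigma$. Take $c=A^{1/\gamma}$. By \eqref{eq:c} and H\"older's inequality,
\[
 \sum_ja_j^{1/\gamma}D_j(A_{\Sfam}f)\lesssim\|D(Mf)\|_\sigma.
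\]
Take the supremum over $a$ and use \eqref{eq:D}.

\medskip
\noindent\emph{The case $s<p$.}
Now $\sigma/\gamma=1-\sigma$. We may assume that $0<\|D(Mf)\|_\sigma<\infty$. Take
\[
 a_j=D_j(Mf)^\sigma/\|D(Mf)\|_\sigma^\sigma,\qquad c=A^{-1/\gamma}.
\]
H\"older's inequality, \eqref{eq:c} and $A\geq a$ give
\[
 \|D(A_{\Sfam}f)\|_\sigma\leq\|A\|_1^{1/\gamma}\sum_jc_jD_j(A_{\Sfam}f)
 \lesssim\sum_{j:\,a_j>0}a_j^{-1/\gamma}D_j(Mf)=\|D(Mf)\|_\sigma.\qedhere
\]
\end{proof}

Part (b) is proved in Section~\ref{app:lorentz}.

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[The Fefferman--Stein inequality]
The condition $[\Phi]<\infty$ is also equivalent to the existence of $N\geq1$ with
\[
 \int\Phi(|f|)\leq\int\Phi(Nf^\#)
\]
for all locally integrable $f$ whose level sets $\{|f|>t\}$, $t>0$, have finite measure. For $\Phi=t^pw$, this is due to Yabuta~\cite{Yabuta} and to Lerner and Ombrosi~\cite{LO}.

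For sufficiency, \cite[Section~2.2]{LernerWeak} provides a function $g$ and a $\frac16$-sparse family with $|f|\leq2A_{\Sfam}g$ and $Mg\lesssim f^\#$. Theorem~\ref{thm:main} then applies.

For necessity, put $h=\Phi_t\one_Q$, assume $h_Q>0$, and let $g=\log^+(Mh/h_Q)$. This function is supported in $3Q$, and $\int g\lesssim|Q|$ by the weak type inequality. Its BMO norm is bounded by a dimensional constant \cite{CR}. Thus $g^\#\lesssim M\one_Q$. Testing on $f=tg/N$ and using \eqref{eq:young} gives $\int hg\lesssim N\T(Q,t)$. Since $g\geq\log^+(h/h_Q)$, \eqref{eq:stein} yields $[\Phi]\lesssim N$.
\end{remark}

\begin{remark}[What is not proved]
Theorem~\ref{thm:lorentz} determines which classes $C_{p,\beta}$ are sufficient, but for $s\ne p$ it does not describe every admissible weight. We do not characterize the pairs of weights for the two-weight inequality. Our proof also makes essential use of the assumption $p>1$ in \eqref{eq:growth}.
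\end{remark}

\appendix
\section{Counterexamples}\label{app:holes}

We work on $\R$. Like those of Kahanp\"a\"a and Mejlbro~\cite{KM}, our weights have narrow bumps inside regions where they otherwise vanish.

Choose open intervals, called \emph{holes}, whose triples are disjoint. Suppose that $0\leq u\leq1$, that $v\geq u$, and that $v=1$ outside the holes. Inside each hole, $u$ will be a finite sum of \emph{bumps} $a\one_E$ on disjoint intervals $E$. Let $\psi(t)=t^p\beta(t)$. We want to verify that
\begin{equation}\label{eq:sup}
 |I|\esssup_Iu\lesssim\int\psi(M\one_I)\,v\qquad\text{for every interval }I.
\end{equation}
For $u=v=w$, this implies $w\in C_{p,\beta}$.

\begin{lemma}\label{lem:holes}
Estimate \eqref{eq:sup} holds provided that
\begin{equation}\label{eq:bump}
 a|I|\lesssim\int\psi(M\one_I)\,v
\end{equation}
whenever $I$ lies in a hole $P$, meets a bump $a\one_E$, and satisfies $|I|>|E|$. Condition \eqref{eq:bump} holds if $a\leq(|E|/|P|)^{p-1}\beta(|E|/|P|)$.
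\end{lemma}

\begin{proof}
We have $M\one_I\geq\frac12$ on $3I$. If $I$ meets a bump with $|I|\leq|E|$, then $v(3I)\geq a|I|$.

Next suppose that $I$ lies in no hole, and take $z\in I$ outside the holes. By symmetry, we may assume that $z$ is not in the left third of any tripled hole. For every hole meeting $[z,z+|I|]$, that left third is then contained in $[z,z+|I|]$. So the holes cover at most half of this interval, and $v(3I)\geq|I|/2$. This proves the first assertion.

If $I\subset P$, then $M\one_I\geq|I|/(2|P|)$ on $3P$. The tail is therefore at least a constant times $|I|(|I|/|P|)^{p-1}\beta(|I|/|P|)$, which gives the second assertion.
\end{proof}

In each example, $F$ denotes the interval of length $\Lambda|E|$ adjacent to a bump $E$ on its right. Direct integration gives
\begin{equation}\label{eq:logH}
 \pi|H\one_F|\geq\log(1+\Lambda)\qquad\text{on }E.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lorentz}(b)}\label{app:lorentz}
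Here $s\ne p$ and $(\beta_k)\notin\ell^\gamma$. By the converse of H\"older's inequality, we can choose positive numbers $y_k$ as follows, and we define $h_k$ and $r_k$ from them:
\[
\begin{array}{lllll}
 s>p:& y\in\ell^\sigma,&\sum_k\beta_ky_k=\infty,& h_k=1,& r_k=2^{kp}y_k;\\[2pt]
 s<p:& y\in\ell^1,&\sum_k(\beta_ky_k)^\sigma=\infty,& h_k=2^k,& r_k=y_k.
\end{array}
\]
For $k\geq2$, take holes $P_k$ of length $r_k$, tending to infinity, with
\[
 \dist(P_j,P_k)\geq2^jh_jr_j+2^kh_kr_k\qquad(j\ne k).
\]
Let $E_k=2^{-k}P_k$. Put $w=\beta_k2^{-k(p-1)}$ on $E_k$, $w=0$ on $P_k\setminus E_k$, and $w=1$ elsewhere. By Lemma~\ref{lem:holes}, $w\in C_{p,\beta}$. Also $w(E_k)=\beta_k2^{-kp}r_k$.

Let $\Lambda=2^m$ with $m\geq3$. Summing over $m+2\leq k\leq N$, define
\[
 f=\sum_kh_k\one_{F_k},\qquad g=\sum_kh_k\one_{E_k},\qquad
 \widetilde f=\sum_k2^{m-k}h_k\one_{P_k}.
\]
On $E_k$, the terms with $j\ne k$ contribute at most $1$ to $\pi|Hf|$. Thus \eqref{eq:logH} gives $|Hf|\geq mg/10$.

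We have $F_k\subset\frac34P_k$ and $\int_{P_k}f=\int_{P_k}\widetilde f$. An interval that meets $F_k$ and is not contained in $P_k$ covers at least one eighth of $P_k$. It follows that
\[
 Mf\leq\max(g,8M\widetilde f)\qquad\text{on }\{w>0\}.
\]
Suppose that the inequality in (b) holds. Since $w\leq1$ and $M$ is bounded on $L^{p,s}(dx)$, we get
\[
 m\|g\|_{L^{p,s}(w)}\leq C\|g\|_{L^{p,s}(w)}+C\|\widetilde f\|_{L^{p,s}(dx)},
\]
with $C$ independent of $m$ and $N$. Fix $m>2C$. Then $\|g\|_{L^{p,s}(w)}\leq\|\widetilde f\|_{L^{p,s}(dx)}$. By \eqref{eq:D}, applied to $w$ and to Lebesgue measure, this implies
\[
 \sum_{k=m+2}^N\beta_ky_k\leq C_m\|y\|_\sigma\quad(s>p),\qquad
 \Bigl(\sum_{k=m+2}^N(\beta_ky_k)^\sigma\Bigr)^{1/\sigma}\leq C_m\|y\|_1\quad(s<p).
\]
Letting $N\to\infty$ gives a contradiction.\qed

\begin{remark}\label{rem:log}
Let $\phi(t)=t^p\log(e+t)$ and $\Phi(x,t)=\phi(t)w(x)$. For $0<u\leq1$,
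\[
 \frac{u^p}{\log(e/u)}\leq\frac{\phi(ut)}{\phi(t)}\leq u^p.
\]
Hence the class of weights with $[\Phi]<\infty$ lies between $\bigcup_\varepsilon C_{p+\varepsilon}$ and $C_p$. To see that both inclusions are strict, take the weight constructed above, with any $r_k$, and test on $I=\Lambda E_k$ for large $k$. We have $G(w,I)\gtrsim w(E_k)\log\Lambda$.

If $\beta\equiv1$, then $w\in C_p$, whereas $\T(I,2^k)/\phi(2^k)\leq(1+C_\Lambda/k)w(E_k)$. Letting first $k$ and then $\Lambda$ tend to infinity shows that $[\Phi]=\infty$.

If $\beta(u)=1/\log(e/u)$, then $[\Phi]<\infty$. However, the $C_{p+\varepsilon}$ tail of $I$ is at most $(1+C_\Lambda k2^{-k\varepsilon})w(E_k)$, so $w\notin C_{p+\varepsilon}$.
\end{remark}

\subsection{The vector-valued inequality for $q>p$}\label{app:vector}
Take $\beta\equiv1$ and the holes $P_N=(10N-1,10N+1)$, $N\geq2$. In $P_N$ place the intervals
\[
 E_j=10N+\frac j{2N}+[0,\varepsilon],\qquad0\leq j<N,
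\]
where $\varepsilon=\varepsilon_N$ is small. Let $w=(\varepsilon/2)^{p-1}$ on these intervals, $w=0$ on the rest of the holes, and $w=1$ elsewhere. Lemma~\ref{lem:holes} gives $w\in C_p$.

Fix $N$, and put $\Lambda=N^{1/p-1/q}$ and $f_j=\one_{F_j}$. By \eqref{eq:logH},
\[
 \int\Bigl(\sum_j|Hf_j|^q\Bigr)^{p/q}w\gtrsim N\varepsilon^p\log^p\Lambda.
\]
If $\varepsilon$ is small enough, the $\ell^q$ sum of the functions $Mf_j$ is at most $2$ on each $E_j$. Outside $P_N$ it is at most $CN^{1/q}\Lambda\varepsilon/|x-10N|$. Thus
\[
 \int\Bigl(\sum_j(Mf_j)^q\Bigr)^{p/q}w\lesssim N\varepsilon^p+N^{p/q}\Lambda^p\varepsilon^p=2N\varepsilon^p.
\]
Since $\Lambda\to\infty$ with $N$, the inequality fails. By sparse domination, it fails for sparse operators too. This completes the proof of Corollary~\ref{cor:vector}.

\subsection{Two weights}
The hypothesis in the next proposition implies the two-weight form of the usual $C_p$ condition for every exponent $r>1$.

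\begin{proposition}\label{prop:two}
Let $1<p<\infty$. There are weights $u\leq v$ on $\R$ such that
\[
 \esssup_Iu\leq\frac K{|I|}\int(M\one_I)^pv\qquad\text{for every interval }I,
\]
but the inequality $\|Hf\|_{L^{p,\infty}(u)}\leq C\|Mf\|_{L^p(v)}$ fails.
\end{proposition}

\begin{proof}
Use the holes $P_N$ of Section~\ref{app:vector}, and put $u=0$ and $v=1$ outside them. We describe the weights in $P_N$ after translating its center to $0$. Let
\[
 E_k=[2^{-k},2^{-k}(1+\varepsilon)],\qquad
 u=\sum_{k=1}^N2^k\varepsilon^{p-1}\one_{E_k},\qquad
 v=u+2^N\one_{[-2^{-N},0]}.
\]
Here $\varepsilon=\varepsilon_N$ is small. In particular, we require $2^N\varepsilon^{p-1}\leq1$ and $(1+\Lambda)\varepsilon\leq\frac14$, where $\Lambda=N^{1/p}$. Then $u\leq1$, $u(E_k)=\varepsilon^p$ and $v(P_N)\leq2$.

Suppose that $I\subset P_N$ meets $E_k$ and $|I|>|E_k|$. On $[-2^{-N},0]$ we have $M\one_I\geq\frac14\min(1,2^k|I|)$. Since $2^k|I|>\varepsilon$ and $|I|\leq2$,
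\[
 \int(M\one_I)^pv\gtrsim\min(1,2^k|I|)^p\gtrsim2^k\varepsilon^{p-1}|I|.
\]
Lemma~\ref{lem:holes}, with $\beta\equiv1$, gives the asserted condition.

Now let $f=\sum_{k=1}^N\one_{F_k}$. For fixed $N$, the functions $H\one_{F_j}$ with $j\ne k$ tend to zero uniformly on $E_k$ as $\varepsilon\to0$. By \eqref{eq:logH}, we may therefore choose $\varepsilon$ so that $|Hf|\gtrsim\log N$ on $\bigcup_kE_k$. Hence
\[
 \|Hf\|_{L^{p,\infty}(u)}^p\gtrsim N\varepsilon^p\log^pN.
\]
On the other hand, $Mf\leq1$ on the intervals $E_k$, $Mf\leq2\Lambda\varepsilon$ on $[-2^{-N},0]$, and $Mf(x)\lesssim\Lambda\varepsilon/|x|$ for $|x|\geq1$. Each hole has $v$-mass at most $2$, so $\int_{|x|\geq1}|x|^{-p}v\lesssim1$. Therefore
\[
 \int(Mf)^pv\lesssim N\varepsilon^p+\Lambda^p\varepsilon^p=2N\varepsilon^p.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\end{document}
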